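\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\s}[1]{\textup{\textsf{#1}}}
\newcommand{\KW}{\s{KWP}$_1$}
\newcommand{\ACtwo}{\s{AC}$_2$}
\newcommand{\Pow}{\mathcal P}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{case}{Case}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\title{Infinite-Exponent Partition Relations under the\\Kinna-Wagner Principle and the Prime Ideal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We prove that every non-trivial infinite-exponent partition relation on a linear order, whatever its exponent, contradicts both the Kinna-Wagner Selection Principle \KW{} and the Boolean Prime Ideal Theorem. If the exponent is countable or scattered, the relation contradicts even the Axiom of Choice for pairs. In the other direction, a linear order on a subset of $\Pow(\omega_1)$ can consistently satisfy a relation whose exponent is the real line. Relative to infinitely many measurable cardinals, \KW{} is consistent with a non-trivial relation on a structure which is not a linear order.

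\section{Introduction}

\subsection{Background and main results}

Call a structure \emph{inexact} if it is isomorphic to a proper substructure of itself. The relation $A\to(C)^C$, defined in \S\ref{sub:relations}, is trivially true when $C$ is exact. When $C$ is inexact it contradicts the Axiom of Choice \cite[Proposition 1]{GS}, and one can ask how much choice is needed to refute it. For ordinals this question goes back to Kleinberg and Seiferas \cite{KS}.

Gardiner and Schilhan showed it consistent with \s{ZF} that some linear order $L$ satisfies $L\to(\tau)^\tau$ for all countable $\tau$ \cite[Theorem 3]{GS}. Building on their work with Weinert on lexicographic orders \cite{GSW}, they found two classes of exponents for which such a relation contradicts \KW.

\begin{fact}[{\cite[Theorems 11 and 13]{GS}}]\label{fact:GS}
Suppose that $\tau$ is countable and non-scattered, or that $\tau$ is well-orderable, scattered and embeds $\omega\omega^*$ or $\omega^*\omega$. Then $L\nrightarrow(\tau)^\tau$ for every linear order $L$ whose underlying set injects into the power set of an ordinal.
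\end{fact}

Our main theorem shows that \KW{} refutes the relation for every inexact exponent, well-orderable or not, and that \s{BPI} does so too. For the exponents in Fact \ref{fact:GS}, choice for pairs is already enough.

\begin{thm}[\s{ZF}]\label{thm:main}
Let $L$ be a linear order and $\tau$ an inexact order type. Then
\[L\nrightarrow(\tau)^\tau\]
under each of the following hypotheses:
\begin{enumerate}
\item[\textup{(a)}] \ACtwo{} holds and $\tau$ is countable or scattered;
\item[\textup{(b)}] \ACtwo{} holds and the set $L$ injects into the power set of an ordinal;
\item[\textup{(c)}] \s{BPI} holds.
\end{enumerate}
In particular, under either \KW{} or \s{BPI}, the relation $L\to(\tau)^\tau$ holds only for exact $\tau$.
\end{thm}

This is proved in Section \ref{sec:choice}. Section \ref{sec:consistency}, which can be read independently, rules out two natural strengthenings.

First, Fact \ref{fact:GS} assumes no choice beyond the injection, whereas (b) assumes \ACtwo. Some such assumption is needed even for non-scattered types of size $\aleph_1$: by Theorem \ref{thm:reals}, the conclusion of Fact \ref{fact:GS} can fail for the real line.

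Second, one might expect \KW{} to refute $A\to(C)^C$ for all inexact relational structures, as the Axiom of Choice does. By Theorem \ref{thm:structure} it does not, provided that infinitely many measurable cardinals are consistent.

We do not know whether the Ordering Principle alone refutes $L\to(\tau)^\tau$ for every inexact order type. The remaining case is described at the end of the paper.

\subsection{Partition relations and choice principles}\label{sub:relations}

We work in \s{ZF} unless we say otherwise. For relational structures $A$ and $C$, the set of substructures of $A$ isomorphic to $C$ is denoted by $[A]^C$, and is always assumed non-empty. A copy $X\in[A]^C$ is \emph{homogeneous} for a colouring $c:[A]^C\to2$ if $c$ is constant on $[X]^C$. We write $A\to(C)^C$ if every such colouring has a homogeneous copy. This is the weakest relation with exponent $C$, so its failure implies the failure of the versions with larger homogeneous sets or more colours.

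The principle \KW{} says that every set injects into the power set of an ordinal. The Boolean Prime Ideal Theorem \s{BPI} is used in the form that every filter on a set extends to an ultrafilter. Each of these implies the Ordering Principle \s{O}, that every set has a linear ordering. In turn \s{O} implies \ACtwo, that every family of two-element sets has a choice function. See \cite{JechAC} for these principles and for symmetric extensions.

\subsection{Linear orders}

We write $\sigma\le\tau$ if $\sigma$ embeds in $\tau$, and $\sigma\cdot n$ for the sum of $n$ copies of $\sigma$. The reverse of $\sigma$ is $\sigma^*$. The types of the rationals and the reals are $\eta$ and $\lambda$. An \emph{interval} is any convex subset, and $A<B$ means that each point of $A$ precedes each point of $B$. An order is \emph{scattered} if it has no infinite dense suborder. Two points lie in the same \emph{condensation class} if only finitely many points lie between them.

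Call a non-empty order $J$ \emph{doubling} if $J+J\le J$. Then $J\cdot n\le J$ for all $n<\omega$. Iterating a single embedding of $J+1+J$ into $J$ shows that $\eta\le J$, so a scattered order has no doubling interval.

For $Z\subseteq{}^\alpha2$ with at least two elements, $\Delta(Z)$ is the longest common initial segment of the members of $Z$, and $\delta(Z)<\alpha$ is its length. We put $\delta(Z)=\alpha$ if $|Z|\le1$, and $\delta(x,y)=\delta(\{x,y\})$.

\section{Consistency results}\label{sec:consistency}

By \cite[Theorem 1]{GSW}, no lexicographic order ${}^\alpha2$ satisfies a relation with a doubling exponent. For countable doubling exponents, Fact \ref{fact:GS} extends this to arbitrary orderings of subsets of ${}^\alpha2$. We first show that countability cannot be dropped. The model is a variant of the saturated permutation model of \cite[Lemma 4]{GS}, with generic subsets of $\omega_1$ in place of the atoms.

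\begin{thm}\label{thm:reals}
It is consistent with \s{ZF} that $|\mathbb R|=\aleph_1$ and there is a linear order $\langle L,<\rangle$ with $L\subseteq\Pow(\omega_1)$ and
\[\langle L,<\rangle\to(\lambda)^\lambda.\]
\end{thm}

\begin{proof}
Let $V\models\s{ZFC}+\s{GCH}$, and let $K$ be a saturated dense linear order without endpoints of size $\aleph_2$. Thus uncountably many points lie between any two subsets $B<B'$ of size at most $\aleph_1$, and every isomorphism between suborders of size at most $\aleph_1$ extends to an automorphism. The same is true of each final segment $(u,\rightarrow)$.

Force with countable partial functions $K\times\omega_1\to2$, adding distinct sets $x_a\subseteq\omega_1$ for $a\in K$. Let $N\subseteq V[G]$ be the symmetric extension given by the group $\operatorname{Aut}(K)$ and supports of size at most $\aleph_1$. The set $L=\{x_a:a\in K\}$, with the order copied from $K$, belongs to $N$. For $Y\subseteq K$ write $\bar Y=\{x_a:a\in Y\}$. The forcing is countably closed, so it adds no reals. Hence $|\mathbb R|=\aleph_1$ in $N$, and $\bar Y\in([L]^\lambda)^N$ whenever $Y\in([K]^\lambda)^V$.

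Let $c:[L]^\lambda\to2$ be in $N$, with a name $\dot c$ supported by $E$. Choose $u>E$, put $I=(u,\rightarrow)$, and choose $X\in[I]^\lambda$ in $V$. We show that $\bar X$ is homogeneous. An increasing map $\mathbb R\to\mathbb R$ is determined by its restriction to the rationals and its countably many discontinuities. So every subset of $X$ of type $\lambda$ in $V[G]$ lies in $V$.

Suppose that $Y,Y'\in[X]^\lambda$ and that $p$ forces $\dot c(\bar Y)=0$ and $\dot c(\bar Y')=1$. Let $D$ be the countable set of points of $I$ mentioned in $p$. Identify each of $Y$ and $Y'$ with $\mathbb R$. All but countably many translations then give an isomorphism $h:Y\to Y'$ with $h[D\cap Y]\cap D=\emptyset$. Extend such an $h$ to an order embedding $Y\cup D\to I$, one point at a time, choosing the new values outside $D$. Extend it further to an automorphism $\pi$ of $K$ which is the identity outside $I$.

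Then $\pi\dot c=\dot c$ and $\pi[Y]=Y'$, so $\pi p$ forces $\dot c(\bar Y')=0$. But $\pi p$ is compatible with $p$, since $\pi[D]\cap D=\emptyset$. This is a contradiction.
\end{proof}

We next show that the conclusion of Theorem \ref{thm:main} about \KW{} does not extend to all structures.

\begin{thm}\label{thm:structure}
If \s{ZFC} is consistent with infinitely many measurable cardinals, then \s{ZF} $+$ \KW{} is consistent with the existence of structures $A$ and $C$ in a finite relational language such that $C$ is inexact and
\[A\to(C)^C.\]
\end{thm}

We first reduce this to a statement about partial orders. A \emph{cone} of a partial order $P$ is a set $P_m=\{m'\in P:m'\le m\}$. The last hypothesis below says that $P$ does not have two disjoint dense subsets. The choice principle which excludes such orders is studied in \cite{HST}.

\begin{lemma}\label{lem:poset}
Let $P$ be a non-empty partial order whose cones are countably infinite and pairwise isomorphic. Suppose that every map $P\to2$ is constant on some cone. Then there are $A$ and $C$ as in Theorem \ref{thm:structure}.
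\end{lemma}

\begin{proof}
Let $\Phi$ be the set of maps $\omega\to P$ whose range is a cone. Let $A$ be the disjoint union of $\omega$, $P$ and $\Phi$. Its relations are a predicate for each of these three parts, a predicate for $0$, the successor relation on $\omega$, the order on $P$, and the ternary relation $\phi(n)=m$. For $m\in P$ let $A_m$ be the substructure on
\[\omega\cup P_m\cup\{\phi\in\Phi:\operatorname{ran}\phi\subseteq P_m\}.\]
The $A_m$ are pairwise isomorphic. Let $C$ be one of them.

An embedding $g:A_m\to A$ fixes $\omega$ pointwise, so $g(\phi)=g\circ\phi$ for each $\phi$. Taking $\phi$ with range $P_m$, we see that $g$ maps $P_m$ isomorphically onto a cone $P_{m'}$. It follows that $g[A_m]=A_{m'}$. Thus $m\mapsto A_m$ is an isomorphism from $P$ onto $\langle[A]^C,\subseteq\rangle$, and the lemma follows.
\end{proof}

Our partial order will consist of sets of ordinals added by a version of Prikry forcing \cite{Prikry}. We make its cones countable by adding many generic enumerations, a device used by Pincus \cite{Pincus}. We then verify \KW{} by finding canonical supports, as Halpern and L\'evy \cite{HL} did for Cohen's model.

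We use two facts about a normal measure $U$ on $\kappa$ \cite[Chapters 10 and 21]{Jech}. By Rowbottom's theorem, for each map from $[\kappa]^{<\omega}$ to a finite set there is $S\in U$ such that the map is constant on $[S]^n$ for every $n$. By the L\'evy--Solovay theorem, $U$ generates a normal measure after any forcing of size less than $\kappa$.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
\setcounter{claim}{0}
\renewcommand{\theclaim}{\ref{thm:structure}.\arabic{claim}}
In $V\models\s{ZFC}$, fix measurable cardinals $\kappa_0<\kappa_1<\cdots$ with normal measures $U_j$. By a \emph{ring} we mean a family of sets containing $\emptyset$ and closed under union and difference. Let $\mathbb A$ be the countable ring of clopen subsets of ${}^\omega2$ which omit the zero sequence. Every isomorphism between finite subrings of $\mathbb A$ extends to an automorphism. The \emph{cells} of a finite subring are its atoms together with the complement of their union, which we call the \emph{outer cell}.

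A condition in $\mathbb P_j$ is a tuple $(F,s,S,e)$ in which:
\begin{itemize}
\item $F$ is a finite subring of $\mathbb A$;
\item $s:F\to[\kappa_j]^{<\omega}$ is a ring homomorphism, and we call $s(a)$ the \emph{stem} of $a$;
\item $S\in U_j$;
\item $e$ is a finite partial function from $\omega\times\omega$ to $F$.
\end{itemize}
It is extended by $(F',s',S',e')$ if $F'\supseteq F$, $S'\subseteq S$, $e'\supseteq e$ and
\[s(a)\subseteq s'(a)\subseteq s(a)\cup S\quad\text{for all }a\in F.\]
We can always enlarge $F$, by distributing the stem of each atom among its pieces. Let $G$ be generic for the finite support product $\mathbb P$ of the $\mathbb P_j$. We refer to the $j$th factor as \emph{level $j$}.

Let $m^j_a$ be the union of the level $j$ stems of $a$ over all conditions in $G$. Put $e^j_n(k)=m^j_a$ if some condition in $G$ has $e(n,k)=a$ at level $j$. Write
\[R_j=\{m^j_a:a\in\mathbb A\},\qquad E_j=\{e^j_n:n<\omega\},\qquad \mathcal S=\langle (R_j,E_j):j<\omega\rangle,\]
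and $E=\bigcup_jE_j$. Density gives the following.
\begin{enumerate}
\item[(G1)] The map $a\mapsto m^j_a$ is a ring isomorphism of $\mathbb A$ onto $R_j$, and the non-empty members of $R_j$ are unbounded in $\kappa_j$.
\item[(G2)] The $e^j_n$ are distinct surjections $\omega\to R_j$, and every finite partial function $\omega\to R_j$ is extended by infinitely many of them.
\end{enumerate}

A \emph{realisation} of $(F,s,S,e)\in\mathbb P_j$ is a pair $(\iota,\nu)$ as follows. The map $\iota:F\to R_j$ is an injective ring homomorphism with $s(a)\subseteq\iota(a)\subseteq s(a)\cup S$ for all $a\in F$. The map $\nu$ is an injection into $E_j$, defined on those $n$ for which some $e(n,k)$ is defined, and $\nu(n)(k)=\iota(e(n,k))$ for all $(n,k)\in\operatorname{dom}e$. A realisation of $p\in\mathbb P$ consists of a realisation at each level. This notion is definable from $p$ and $\mathcal S$. Each $p\in G$ has a \emph{true} realisation, given by $a\mapsto m^j_a$ and $n\mapsto e^j_n$.

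\begin{claim}\label{cl:realise}
Suppose that $p$ forces a statement about $\mathcal S$, elements of $V$, and some $m^j_a$ and $e^j_n$ whose indices occur in $p$. Then for any realisation of $p$, the statement holds in $V[G]$ with the corresponding $\iota(a)$ and $\nu(n)$ in place of $m^j_a$ and $e^j_n$.
\end{claim}

\begin{claimproof}
A pair $(\pi,\theta)\in\operatorname{Aut}(\mathbb A)\times\operatorname{Sym}(\omega)$ acts on $\mathbb P_j$ by relabelling. It sends $\dot m^j_a$ to $\dot m^j_{\pi a}$ and $\dot e^j_n$ to $\dot e^j_{\theta n}$, and it fixes $\dot{\mathcal S}$. At each level the given realisation has the form $\iota(a)=m^j_{\pi a}$, $\nu(n)=e^j_{\theta n}$ for such a pair in $V$.

It therefore suffices to show that a condition $(F,s,S,e)$ which is realised by $a\mapsto m^j_a$ and $n\mapsto e^j_n$ belongs to the generic filter. That filter contains some $(F',s',S',e')$ with $F'\supseteq F$, $S'\subseteq S$, $e'\supseteq e$ and $s'(a)\supseteq s(a)$ for $a\in F$. This extends the given condition, because $s'(a)\subseteq m^j_a\subseteq s(a)\cup S$.
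\end{claimproof}

Fix a well-order $\lhd\in V$ of $\mathbb P$. A \emph{support} is a finite set $\sigma\subseteq\bigcup_j(R_j\cup E_j)$ such that each $\sigma\cap R_j$ is a ring. It \emph{supports} $x$ if $x$ is definable in $V[G]$ from $\lhd$, $\mathcal S$, ordinals and members of $\sigma$. The sets which hereditarily have a support form a model $N$ of \s{ZF} (see \cite[Chapter 13]{Jech}), and $\mathcal S\in N$.

Call $\sigma$ \emph{reduced} if $\sigma\cap R_j=\{\emptyset\}$ whenever $\sigma$ meets $E_j$. Since each member of $E_j$ enumerates $R_j$, any support of $x$ can be made reduced without changing its intersection with $E$.

\begin{claim}\label{cl:supports}
Suppose that $\sigma$ and $\sigma'$ support $x$.
\begin{enumerate}
\item[(i)] Some support $\sigma''$ of $x$ has $\sigma''\cap E=\sigma\cap\sigma'\cap E$.
\item[(ii)] If $\sigma$ and $\sigma'$ are reduced and $\sigma\cap E=\sigma'\cap E$, then $\sigma\cap\sigma'$ supports $x$.
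\end{enumerate}
\end{claim}

\begin{claimproof}
Fix a definition of $x$ from $\sigma$ and one from $\sigma'$. Choose $p\in G$ forcing that they define the same set. We may assume that the indices of all members of $\sigma\cup\sigma'$ occur in $p$, and that every atom in $p$ has a non-empty stem.

By Claim \ref{cl:realise}, each realisation of $p$ has a \emph{value}, namely the set given by both definitions when their parameters are taken from that realisation. The true realisation has value $x$. Call two realisations \emph{adjacent} if they agree on $\sigma$ or agree on $\sigma'$, that is, on the indices of the members of that support. Adjacent realisations have the same value.

To show that some $\sigma''$ supports $x$, it is enough to join each realisation which is true on $\sigma''$ to the true realisation by a finite chain of adjacent ones. For then $x$ is the common value of the realisations which are true on $\sigma''$, and $p$ is ordinal definable from $\lhd$.

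For (i), let $\sigma''$ consist of $\sigma\cap\sigma'\cap E$ and all the $m^j_a$ whose indices occur in $p$. A realisation which is true on $\sigma''$ can differ from the true one only in values $\nu(n)$ with $e^j_n\notin\sigma\cap\sigma'$. By (G2) we can replace these values one at a time by unused members of $E_j$, and then one at a time by the true values. Each replacement gives an adjacent realisation.

For (ii), take a realisation which is true on $\sigma\cap\sigma'$, and correct it one level at a time. If $\sigma$ meets $E_j$, then the realisation is already true on all level $j$ members of $\sigma$, so this level can be corrected in one step.

Otherwise neither support meets $E_j$. Let $(F,s,S,e)$ be the level $j$ part of $p$. By (G2), any $\iota$ meeting the requirements above can be supplied with a suitable $\nu$. So we need only change $\iota$ into the true map $\iota_0$. Regard these maps as partitions of $\kappa_j$ indexed by the cells of $F$, with the outer cell receiving all remaining ordinals.

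Call two cells \emph{$\sigma$-equivalent} if they are contained in the same sets $a$ with $m^j_a\in\sigma$. These sets $a$ are exactly the unions of $\sigma$-classes which avoid the outer cell. Hence $(\sigma\cap\sigma')$-equivalence is the equivalence relation generated by $\sigma$-equivalence and $\sigma'$-equivalence.

Suppose that $u\ne v$ are cells and that $D=\iota(u)\cap\iota_0(v)$ is non-empty. Then $D\in R_j$, $D$ misses every stem, and $D\subseteq S$. Since $\iota$ is true on $\sigma\cap\sigma'$, there is a chain of cells from $u$ to $v$ whose consecutive members are $\sigma$-equivalent or $\sigma'$-equivalent. Move $D$ from cell to cell along this chain. Each atom keeps its non-empty stem, so each move gives a realisation, and it is adjacent to the previous one. After doing this for the finitely many pairs $u\neq v$, we have reached $\iota_0$.
\end{claimproof}

By (i), among the supports $\sigma$ of a given $x\in N$ there is a least possible value of $\sigma\cap E$. By (ii), there is a least reduced support $\sigma(x)$ with this value. List the members of $\sigma(x)$ in a canonical order, by coding them as subsets of $\kappa=\sup_j\kappa_j$ and using the lexicographic order. Let $\gamma(x)$ be the position of $x$ in the canonical well-order of the sets which are ordinal definable from $\lhd$, $\mathcal S$ and this list.

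The map $x\mapsto(\sigma(x),\gamma(x))$ is injective and definable from $\lhd$ and $\mathcal S$, so its restriction to any set in $N$ belongs to $N$. The same coding injects the set of supports into $\Pow(\kappa)$ in $N$. Hence \KW{} holds in $N$.

Let $P=\bigcup_jR_j\setminus\{\emptyset\}$, ordered by inclusion within each $R_j$, with different levels incomparable. In $N$, each cone is the set of non-zero elements of a countable atomless Boolean algebra, so the cones are pairwise isomorphic there. By Lemma \ref{lem:poset}, the next claim completes the proof.

\begin{claim}
Every $c:P\to2$ in $N$ is constant on a cone.
\end{claim}

\begin{claimproof}
Choose $j$ such that some support of $c$ lies in the levels below $j$. Work over $V'=V[G\restriction j]$, forcing with the remaining levels. Statements about $c$, expressed through its definition, are invariant under relabelling these levels.

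Say that a finite $t\subseteq\kappa_j$ \emph{has colour $i$} if, for some non-empty $a\in\mathbb A$, a condition in which $a$ has level $j$ stem $t$ forces $c(m^j_a)=i$. We show that no $t$ has both colours.

Suppose that $q$ and $q'$ witness the two colours, with level $j$ parts $(F,s,S,e)$ and $(F',s',S',e')$. After relabelling $q'$, they use the same $a$. Relabel $q'$ again, fixing $a$, so that $e$ and $e'$ use disjoint sets of indices $n$, and so that a cell of $F$ meets a cell of $F'$ whenever both lie inside $a$ or both lie outside $a$.

For $\xi<\kappa_j$, let $u(\xi)$ be the atom of $F$ whose stem contains $\xi$, or the outer cell if there is none. Define $u'(\xi)$ from $q'$ in the same way. Since $s(a)=s'(a)$, the set $u(\xi)\cap u'(\xi)$ is a cell of the ring generated by $F\cup F'$. Assigning $\xi$ to this cell defines a homomorphism extending both $s$ and $s'$. With $S\cap S'$ and $e\cup e'$ it gives a common extension at level $j$. The same construction with $a=\emptyset$ deals with the higher levels. So the relabelled $q'$ is compatible with $q$, a contradiction.

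The product of the lower levels has size less than $\kappa_j$. By the theorems of L\'evy--Solovay and Rowbottom, there is $T\in U_j$ such that, for finite $t\subseteq T$, the existence and value of the colour of $t$ depend only on $|t|$. If a condition witnesses that $t\subseteq T$ has colour $i$, then we can extend it by adding any finite number of new points of $T$ to the stem. So only one colour occurs among the finite subsets of $T$.

Any condition can be extended by intersecting its level $j$ set $S$ with $T$ and adding a new atom, disjoint from the old ones, with empty stem. Hence $m^j_b\subseteq T$ for some $b\ne\emptyset$. For $\emptyset\ne a\subseteq b$, the value $c(m^j_a)$ is forced by a condition in the generic filter, and there the stem of $a$ is a subset of $T$. So $c$ is constant on the cone of $m^j_b$.
\end{claimproof}
\end{proof}

\section{The failure of weak choice principles}\label{sec:choice}

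All of our colourings measure a parity. It is folklore that this refutes $\omega\to(\omega)^\omega$, since deleting a point from a copy of $\omega$ leaves a copy. In general no point can be deleted, and we must find something else to count.

We begin with \s{BPI}, for which one colouring works for all exponents. The way we spread out the blocks along an orbit comes from \cite[\S1.3]{G}.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(c)}]
Let $\mathcal U$ be an ultrafilter on the finite subsets of $L$ which contains $\{F:x\in F\}$ for each $x\in L$. For $Y\subseteq L$, let $c(Y)$ be the parity of $|Y\cap F|$ for $\mathcal U$-almost all $F$. Then $c(\{x\})=1$ and $c(Y\sd Y')\equiv c(Y)+c(Y')\pmod 2$.

Let $X\in[L]^\tau$, and let $f:X\to X$ be an embedding other than the identity. By symmetry, assume that $x_0<f(x_0)$ for some $x_0$. Put $x_n=f^n(x_0)$, $I_n=X\cap(x_n,x_{n+1})$ and $T=X\setminus\bigcup_n[x_n,x_{n+1})$. For $i,j\in\{0,1\}$ let
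\[Y_{ij}=T\cup\bigcup_{n<\omega}\bigl(\{x_{2n+i+j}\}\cup f^{n+i+1}[I_n]\bigr).\]
Since $f^{n+i+1}[I_n]\subseteq I_{2n+i+1}$, each $Y_{ij}$ belongs to $[X]^\tau$. Moreover $Y_{i0}\sd Y_{i1}=\{x_k:k\ge i\}$, and so
\[Y_{00}\sd Y_{01}\sd Y_{10}\sd Y_{11}=\{x_0\}.\]
The four colours $c(Y_{ij})$ therefore have odd sum, and $X$ is not homogeneous.
\end{proof}

We use \ACtwo{} only through the following well-known observation (see \cite{Mycielski}).

\begin{obs}[\ACtwo]\label{obs:parity}
A graph with no closed walk of odd length has a proper $2$-colouring. In particular, every set $L$ has a \emph{parity function}: a map $\pi:\Pow(L)\to2$ such that $\pi(W)\ne\pi(W')$ whenever $W\sd W'$ is finite and of odd size.
\end{obs}

\begin{proof}
Each component has exactly two proper $2$-colourings, and we choose one. For the second statement, join two subsets of $L$ if they differ in exactly one point.
\end{proof}

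\begin{prop}[\ACtwo]\label{prop:easy}
Let $C$ be an inexact structure. Then $A\nrightarrow(C)^C$ in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $C\cong C\setminus\{x\}$ for some $x\in C$;
\item[\textup{(ii)}] $C$ has no automorphism other than the identity;
\item[\textup{(iii)}] $C$ is a countable linear order.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi$ be a parity function on $A$. In case (i), $\pi$ itself has no homogeneous copy.

For (ii), fix $C'\in[C]^C\setminus\{C\}$. For $X\in[A]^C$, let $s(X)\subsetneq X$ be the image of $C'$ under the unique isomorphism $C\to X$. Consider the graph with edges $\{X,s(X)\}$. A cycle has as many edges as vertices, so its vertex set would be closed under $s$. This is impossible at a $\subseteq$-minimal vertex. So the graph has a proper $2$-colouring, and no copy is homogeneous for it.

For (iii), we may assume that all condensation classes of $C$ are finite, as otherwise (i) applies. Colour a copy $Y$ by $\pi(W(Y))$, where $W(Y)$ is the set of least elements of its condensation classes.

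Let $X$ be a copy. Its condensation classes form a countably infinite dense order $D$, so $X$ embeds every countable order. Fix an embedding $(d,n)\mapsto x_{d,n}$ of $D\times\omega$, ordered lexicographically, into $X$. For each embedding $h:D\to D$, the set
\[Y_h=\{x_{h(d),n}:d\in D,\ n<|d|\}\]
is isomorphic to $X$, and $W(Y_h)=\{x_{d,0}:d\in\operatorname{ran}h\}$. By Cantor's theorem, some $h$ omits exactly one point of $D$. Then $Y_h$ and $Y_{\mathrm{id}}$ have different colours.
\end{proof}

Case (i) includes the random graph and every other infinite structure with the pigeonhole property. So the relations shown to contradict \s{O} in \cite[Proposition 16 and Theorem 17]{GS} also contradict \ACtwo.

Part (a) of Theorem \ref{thm:main} follows from case (iii) and the next result.

\begin{thm}[\ACtwo]\label{thm:nodoubling}
If $\tau$ is inexact and has no doubling interval, then $L\nrightarrow(\tau)^\tau$ for every linear order $L$.
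\end{thm}

Here we count deleted intervals. We first prove a lemma which ensures that this count is well defined.

\begin{lemma}\label{lem:scissors}
Let $Q$ be a non-empty linear order with no doubling interval. Suppose that $m$ copies of $Q$ and $m'$ copies of $Q$ are cut into finitely many non-empty intervals, and that there is a bijection between the two collections of pieces which preserves order types. Then $m=m'$.
\end{lemma}

\begin{proof}
For non-empty $U$, put $n(U,Z)=\sup\{n:U\cdot n\le Z\}\le\omega$. A cut divides at most one member of a sequence of consecutive copies of $U$, so
\begin{equation}\label{eq:additive}
\sum_{i=1}^kn(U,Z_i)\le n(U,Z_1+\dots+Z_k)\le\sum_{i=1}^kn(U,Z_i)+k.
\end{equation}
Call a non-empty interval $U$ of $Q$ \emph{small} if $n(U,Q)=\omega$, and \emph{essential} if it cannot be cut into finitely many small intervals. If $U$ is essential, then $1\le n(U,Q)<\omega$, and any finite partition of $U$ into intervals has an essential piece.

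The order $Q$ is essential. Otherwise $Q=U_1+\dots+U_l$ with all $U_i$ small, and by \eqref{eq:additive} each $i$ has some $j$ with $U_i+U_i\le U_j$. Following such steps until an index repeats gives a doubling interval.

Suppose that $m>m'$. Transfer all $m+m'$ partitions to $Q$, and let $Q=Q_1+\dots+Q_k$ be their common refinement. Put $n'(U)=\sum_in(U,Q_i)$. By \eqref{eq:additive}, the sum of $n(U,Z)$ over the pieces $Z$ of any one copy lies between $n'(U)$ and $n(U,Q)$. Comparing the two collections gives
\begin{equation}\label{eq:compare}
m\cdot n'(U)\le m'\cdot n(U,Q)\le m'\cdot(n'(U)+k).
\end{equation}
For essential $U$ it follows that $n'(U)\le m'k$, and so $n(U,Q)\le m'k+k$. Choose an essential $U$ for which $M=n(U,Q)$ is as large as possible.

Fix $M$ embeddings of $U$ into $Q$ with consecutive ranges. Pull the partition $Q_1,\dots,Q_k$ back along each of them, and let $U'$ be an essential piece of the common refinement. Each of the $M$ images of $U'$ lies in a single $Q_i$, so $n'(U')\ge M\ge n(U',Q)$. Now \eqref{eq:compare} for $U'$ gives $mM\le m'M$, a contradiction.
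\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodoubling}]
Let $C$ have type $\tau$. By Proposition \ref{prop:easy}(ii), we may assume that $x<g(x)$ for some $x\in C$ and some automorphism $g$. Let $Q=[x,g(x))$. Then $C\cong C\setminus Q$: apply $g$ on $\bigcup_{n<\omega}g^n[Q]$ and the identity elsewhere.

Join two members of $[L]^\tau$ if one is obtained from the other by deleting an interval isomorphic to $Q$. Every copy is joined to one of its subcopies, so a proper $2$-colouring has no homogeneous copy. It remains to show that every closed walk $X_0,X_1,\dots,X_l=X_0$ has even length.

Let $I_i=X_i\sd X_{i+1}$, and let $H_i$ be its convex hull in $L$. The larger of $X_i$ and $X_{i+1}$ meets $H_i$ exactly in $I_i$, and the smaller misses $H_i$. Cut $L$ into finitely many intervals so that each $H_i$ is a union of some of them, and let $K$ be one of these intervals. The trace $X_i\cap K$ changes at step $i$ exactly when $I_i\cap K\ne\emptyset$. It then changes from $\emptyset$ to $I_i\cap K$, or from $I_i\cap K$ to $\emptyset$.

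Thus, going cyclically round the walk, each addition of a piece in $K$ is followed by the deletion of that same piece. This matches the pieces of the added intervals with the pieces of the deleted intervals. By Lemma \ref{lem:scissors} there are as many additions as deletions, so $l$ is even.
\end{proof}

Part (b) of Theorem \ref{thm:main} is now reduced to the following.

\begin{thm}[\ACtwo]\label{thm:doubling}
If $\tau$ has a doubling interval and the set $L$ injects into the power set of an ordinal, then $L\nrightarrow(\tau)^\tau$.
\end{thm}

We will mark certain points of each copy in two different ways. Inside any given copy, we then find a subcopy in which moving a single point changes the parity of one of the two marked sets. This is enough, by the next observation.

\begin{obs}\label{obs:two}
If no copy is homogeneous for both of $c_1,c_2:[A]^C\to2$, then $A\nrightarrow(C)^C$.
\end{obs}

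\begin{proof}
Put $c(X)=c_2(X)$ if $X$ is homogeneous for $c_1$, and $c(X)=c_1(X)$ otherwise. Suppose that $X$ is homogeneous for $c$. Some $Y\in[X]^C$ is homogeneous for $c_1$, since otherwise $c=c_1$ on $[X]^C$ and $X$ itself would be. But then $c=c_2$ on $[Y]^C$, so $Y$ is homogeneous for both colourings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
We may assume that $L\subseteq{}^\alpha2$. The symbol $<$ always refers to the given order on $L$, which need not be lexicographic. Fix the type $\rho$ of a doubling interval of $\tau$, and call a subset of $L$ \emph{large} if it contains a copy of $\rho$. A large set has large subsets $Z_0<\dots<Z_n$ for every $n$. In particular, it remains large when finitely many points are removed.\footnote{Our use of $\Delta(Z)$ for large $Z$ is related to the $\tau$-splitting nodes in the proof of \cite[Theorem 1]{GSW}. Case \ref{case:branch} below is analogous to the $\omega$ and $\omega^*$ alternatives in \cite[Lemma 12]{GS}.}

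Let $Y\in[L]^\tau$ and $v\in Y$. A \emph{window} at $v$ is the union of a large final segment of $Y\cap(\leftarrow,v)$ and a large initial segment of $Y\cap(v,\rightarrow)$. A coordinate $\beta<\alpha$ \emph{splits} a set if infinitely many of its members have digit $0$ at $\beta$ and infinitely many have digit $1$. Let $W_1(Y)$ be the set of $v\in Y$ such that some $\beta$ splits every window at $v$, and $v(\beta)=1$ for the least such $\beta$.

Next let $Y_v^-$ be the largest final segment of $Y\cap(\leftarrow,v)$ on which $\delta(v,\cdot)$ is constant. Let $Y_v^+$ be the largest initial segment of $Y\cap(v,\rightarrow)$ on which $\delta(v,\cdot)$ is constant. Either may be empty. Put
\[W_2(Y)=\{v\in Y:\delta(Y_v^-)<\delta(Y_v^+)\}.\]
Fix a parity function $\pi$ on $L$, and let $c_i(Y)=\pi(W_i(Y))$. Let $X\in[L]^\tau$, and fix an interval $J$ of $X$ of type $\rho$. We show that $X$ is not homogeneous for both $c_1$ and $c_2$.

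We build subcopies as follows. Suppose that
\[Z_0<y_1<Z_1<\dots<y_n<Z_n\]
lie in $J$, with each $Z_i$ large. The points $y_i$ cut the rest of $J$ into $n+1$ large intervals. Embed the $i$th of them in $Z_i$, with image $F_i$. Then each $F_i$ is large, and
\begin{equation}\label{eq:insert}
(X\setminus J)\cup F_0\cup\{y_1\}\cup F_1\cup\dots\cup\{y_n\}\cup F_n\in[X]^\tau.
\end{equation}
This remains true, with the same sets $F_i$, if $y_i$ is replaced by another point of $J$ between $Z_{i-1}$ and $Z_i$.

\begin{case}\label{case:split}
Either there are large $A<B$ in $J$ with $\Delta(A)$ and $\Delta(B)$ incomparable, or there is a large $Z\subseteq J$ such that $\Delta(Z')=\Delta(Z)$ for all large $Z'\subseteq Z$.
\end{case}

We find large sets and points $Z_0<y,y'<Z_1$ in $J$, and a coordinate $\beta$, such that:
\begin{itemize}
\item all members of $Z_0\cup Z_1$ agree below $\beta$;
\item $\beta$ splits $Z_0'\cup Z_1'$ whenever $Z_0'\subseteq Z_0$ and $Z_1'\subseteq Z_1$ are large;
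\item $y(\beta)\ne y'(\beta)$.
\end{itemize}
Under the first alternative, let $\beta$ be the first place where $\Delta(A)$ and $\Delta(B)$ differ, and take $Z_0<y$ in $A$ and $y'<Z_1$ in $B$. Under the second, let $\beta=\delta(Z)$. Every large subset of $Z$ shows both digits at $\beta$, even after finitely many points are removed, and so is split by $\beta$. Take large $Z_0<Z'<Z_1$ in $Z$, and $y,y'\in Z'$ which differ at $\beta$.

Let $Y$ be given by \eqref{eq:insert}, and let $Y'$ be the result of replacing $y$ by $y'$. The set $F_0\cup F_1$ is a window at $y$, and every window at $y$ contains large subsets of both $F_0$ and $F_1$. So $\beta$ is the least coordinate splitting every window at $y$ in $Y$. The same holds at $y'$ in $Y'$. Hence exactly one of $y\in W_1(Y)$ and $y'\in W_1(Y')$ holds.

At any other point, corresponding windows in $Y$ and $Y'$ differ by a finite set, so they are split by the same coordinates. Thus $|W_1(Y)\sd W_1(Y')|=1$, and $c_1(Y)\ne c_1(Y')$.

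\begin{case}\label{case:branch}
Both alternatives of Case \ref{case:split} fail.
\end{case}

Choose a large $Z\subseteq J$ for which
\[\kappa=\sup\{\delta(Z'):Z'\subseteq Z\text{ large}\}\]
is least. Every large subset of $Z$ gives the same supremum. It is not attained, because the second alternative fails.

Take large $A<B$ in $Z$. Given large $A',A''\subseteq A$, choose a large $B'\subseteq B$ with $\delta(B')$ above $\delta(A')$ and $\delta(A'')$. Since the first alternative fails, $\Delta(B')$ extends both $\Delta(A')$ and $\Delta(A'')$. So the sequences $\Delta(A')$ for large $A'\subseteq A$ form a chain, whose union is some $z\in{}^\kappa2$.

For $x\in A$, let $r(x)$ be the length of the longest common initial segment of $x$ and $z$. Then $\delta(x,y)\ge\min\{r(x),r(y)\}$, with equality if $r(x)\ne r(y)$. The least value of $r$ on a large $A'\subseteq A$ is $\delta(A')$. Consequently, for each $\gamma<\kappa$, every large subset of $A$ contains a point $x$ with $\gamma<r(x)<\kappa$, and also a large set on which $r>\gamma$.

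Start with eleven consecutive large subsets of $A$. Choosing points from five of them and shrinking the other six, we obtain
\[Z_0<u<Z_1<a,a'<Z_2<b<Z_3<d<Z_4<w<Z_5,\]
with each $Z_i$ large, such that
\[r(u),r(w)<r(b)<r(a)<r(d)<r(a')<r(x)\quad\text{for all }x\in Z_0\cup\dots\cup Z_5.\]
Let $Y$ be given by \eqref{eq:insert} with the points $u,a,b,d,w$, and let $Y'$ be the result of replacing $a$ by $a'$. We compare $W_2(Y)$ and $W_2(Y')$ point by point.

At $b$ we have $Y_b^-=F_1\cup\{a\}\cup F_2$ and $Y_b^+=F_3\cup\{d\}\cup F_4$, with $\delta$-values $r(a)$ and $r(d)$. In $Y'$ the corresponding values are $r(a')$ and $r(d)$. So $b\in W_2(Y)\setminus W_2(Y')$.

At $a$ in $Y$, and at $a'$ in $Y'$, the two segments are $F_1$ and $F_2$. So $a\in W_2(Y)$ if and only if $a'\in W_2(Y')$.

Now let $v\in Y\cap Y'$ with $v\ne b$. The segment on the side of $v$ away from $a$ is the same in $Y$ and $Y'$. Let $T$ and $T'$ be the segments on the side facing $a$, in $Y$ and $Y'$ respectively. We check that $\delta(T)=\delta(T')$. If $a\notin T$ and $a'\notin T'$, then $T=T'$. So assume that $a\in T$; the argument when $a'\in T'$ is the same.
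\begin{itemize}
\item Suppose that $v\in F_1\cup F_2$. For every other $x\in F_1\cup F_2$, the value $\delta(v,x)$ exceeds both $\delta(v,a)$ and $\delta(v,a')$. Hence $T=\{a\}$ and $T'=\{a'\}$.
\item Suppose that $v=u$. Then $\delta(v,a)=\delta(v,a')=r(u)$, and $b\in T$.
\item Suppose that $v<u$ or $v>b$. Then $T$ contains some $x\in\{u,b\}$, so $\delta(v,x)=\delta(v,a)$. As there are only two digits, this value is less than $\delta(x,a)=r(x)=\delta(x,a')$. Hence $\delta(v,a')=\delta(v,a)$.
\end{itemize}
In the last two situations, $T'$ is $T$ with $a$ replaced by $a'$, and $T$ contains some $x\in\{u,b\}$. Since $\delta(T)=\min\{\delta(x,y):y\in T\}$ and $\delta(x,a)=\delta(x,a')$, we get $\delta(T)=\delta(T')$.

Thus $W_2(Y)\sd W_2(Y')$ is either $\{b\}$ or $\{a,a',b\}$, and $c_2(Y)\ne c_2(Y')$. Observation \ref{obs:two} completes the proof.
\end{proof}

This finishes the proof of Theorem \ref{thm:main}. We remark that Observation \ref{obs:parity} was applied only to graphs whose vertices are subsets of $L$, and a $2$-colouring of a component is coded by an element of $\Pow(\Pow(L))$. So the proof identifies a witness to the failure of \KW: if $L\to(\tau)^\tau$ for some inexact $\tau$, then $\Pow(\Pow(L))$ does not inject into the power set of an ordinal. One power set would not suffice, since $\omega\to(\omega)^\omega$ is consistent relative to an inaccessible cardinal \cite{Mathias}.

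We leave open whether \s{O}, or even \ACtwo, refutes $L\to(\tau)^\tau$ for all inexact $\tau$. In a counterexample, $\tau$ would have to be uncountable, with a doubling interval and a non-trivial automorphism, and $L$ could not inject into the power set of an ordinal. The first case to decide is $\tau=\lambda$.

\end{document}
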